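\documentclass[11pt]{amsart}

\usepackage{esint,amssymb,geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{oss}[prop]{Remark}

\title[Orthotropic $p-$harmonic functions without iteration]{A short proof of the Lipschitz regularity of\\ orthotropic $p-$harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate elliptic equations; Orthotropic problems; Lipschitz regularity}
\subjclass[2020]{35J70, 35B65, 49N60}

\begin{document}

\begin{abstract}
Bousquet, Brasco, Leone and Verde proved that local minimizers of widely degenerate orthotropic functionals are locally Lipschitz, for $p\ge 2$, in any dimension and with a forcing term in $W^{1,h}_{\rm loc}$, $h>N/2$. We give a short proof of their theorem, scaling invariant estimate included. It uses two test functions and one ordinary differential inequality, and contains no iteration.
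\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\mathbb{R}^N$ be open, with $N\ge 2$. Given $p\ge 2$ and $\delta_1,\dots,\delta_N\ge 0$, we consider the functional
\[
\mathfrak{F}_\delta(u,\Omega')=\sum_{i=1}^N\frac1p\int_{\Omega'}(|u_{x_i}|-\delta_i)_+^p\,dx+\int_{\Omega'}f\,u\,dx,\qquad \Omega'\Subset\Omega .
\]
A function $U\in W^{1,p}_{\rm loc}(\Omega)$ is a {\it local minimizer} if $\mathfrak{F}_\delta(U,\Omega')\le \mathfrak{F}_\delta(U+\varphi,\Omega')$ for all open sets $\Omega'\Subset\Omega$ and all $\varphi\in W^{1,p}_0(\Omega')$. When $f$ and the $\delta_i$ vanish, the local minimizers are the {\it orthotropic $p-$harmonic functions}, that is, the weak solutions of
\begin{equation}
\label{ortho}
\sum_{i=1}^N\left(|u_{x_i}|^{p-2}\,u_{x_i}\right)_{x_i}=0.
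\end{equation}
For $p>2$, ellipticity in the direction $x_i$ is lost wherever $u_{x_i}=0$, however large the other derivatives are. A large gradient therefore guarantees ellipticity in one direction only, and the usual gradient estimates for the $p-$Laplacian do not apply.

\subsection{Main result}
We set $\overline\delta=\max\{\delta_1,\dots,\delta_N\}$. Our purpose is to give a simple proof of the following theorem, due to Bousquet, Brasco, Leone and Verde \cite[Theorem 1.1]{BBLV}.

\begin{teo}
\label{teo:main}
Let $p\ge 2$ and $f\in W^{1,h}_{\rm loc}(\Omega)$, with\footnote{We take $h$ finite throughout. The case $h=\infty$ follows from the case $h=N$.} $h>N/2$. Then every local minimizer $U\in W^{1,p}_{\rm loc}(\Omega)$ of $\mathfrak{F}_\delta$ is locally Lipschitz in $\Omega$. More precisely, there is $C=C(N,p,h)$ such that for every ball $B_R\Subset\Omega$
\begin{equation}
\label{main}
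\|\nabla U\|_{L^\infty(B_{R/2})}\le C\left(\fint_{B_R}|\nabla U|^p\,dx\right)^\frac1p+C\left[R^2\left(\fint_{B_R}|\nabla f|^h\,dx\right)^\frac1h\right]^\frac{1}{p-1}+C\,\overline\delta .
\end{equation}
\end{teo}

In \cite{BBLV} the estimate \eqref{main} is stated for $\overline\delta=0$. The proof below gives it for all $\delta_i$ at no extra cost.

\begin{oss}[Comparison with previous results]
Gradient bounds for \eqref{ortho} with $p\ge 4$ were obtained by Ural'tseva and Urdaletova \cite{UU} with Bernstein's method. Bousquet, Brasco and Julin \cite{BBJ} treated $\mathfrak{F}_\delta$ when $N=2$, and when $p\ge 4$ and $f$ is Lipschitz. The viscosity approach of Demengel \cite{De} covers all $p\ge2$ and all $N$, but requires $\overline\delta=0$ and $f$ bounded.

The proof of the full statement in \cite{BBLV} has several layers. A family of Caccioppoli inequalities mixing powers of two derivatives is iterated finitely many times (the ``staircase''). This gives reverse H\"older inequalities for a lacunary sequence of exponents, whose gaps are filled by interpolation and an iteration over radii. A Moser iteration follows, with respect to a weighted measure in the non-homogeneous case. A last interpolation lowers the initial exponent to $p$. This scheme has since been adapted to nonstandard growth \cite{BB2}, to parabolic equations \cite{Am,BBLV2} and to Orlicz growth \cite{LOS}. We know of no other proof of Theorem \ref{teo:main} in its full generality.
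\end{oss}

\subsection{Technical novelties of the proof}
We do not try to improve the integrability of $\nabla u$. Instead, we show that {\it near a suitably chosen point where the gradient is large, it is large on average}. Let us describe this for a smooth solution of \eqref{ortho}.

\vskip.2cm\noindent
{\bf a)} By maximizing a weighted norm of the gradient and rescaling, we reduce to the case where
\[
|u_{x_j}|\le 2\ \mbox{ in } B_1\ \mbox{ for all } j,\qquad u_{x_k}(0)=1\ \mbox{ for some } k.
\]
It is then enough to bound $\int_{B_1}|u_{x_k}|\,dx$ from below.

\vskip.2cm\noindent
{\bf b)} Let $w=(u_{x_k}-2\,|x|^2-t)_+$, with $1/2\le t<1$. On the set $\{w>0\}$ the equation is elliptic in the direction $x_k$. The equation for $u_{x_k}$, tested with $w$, bounds the degenerate energy of $w$. Thus {\it $w$ is an admissible cut-off function} in the Caccioppoli inequality for any other derivative $u_{x_j}$. Since $|u_{x_j}|\le 2$, that inequality bounds $\int w^2\,u_{x_jx_k}^2\,dx$. Summing over $j$, we control the whole gradient of $u_{x_k}$, with weight $w^2$.

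\vskip.2cm\noindent
{\bf c)} Sobolev's inequality turns this into a differential inequality for $t\mapsto\int w\,dx$. One integration gives the lower bound.

\vskip.2cm
The test function $u_{x_j}\,w^2$ of {\bf b)} is a variant of the mixed test functions introduced by Bousquet and Brasco \cite{BB} and used in \cite[Proposition 3.2]{BBLV}. In \cite{BB}, they serve, along with a De Giorgi-type lemma, to prove in the plane the continuity of a gradient already known to be bounded. What is new here is to use them {\it after the normalization} {\bf a)}. The factor $u_{x_j}$ is then simply bounded by $2$, so that no powers of it have to be tracked and the staircase disappears. The other tools are classical. The choice of the point in {\bf a)} is familiar from $\varepsilon-$regularity theory, see for example \cite{Sc}. Step {\bf c)} is De Giorgi's level set method \cite{DG}, in the differential form found in \cite{HS} and \cite[Chapter 2]{LU}.

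Apart from Sobolev's inequality and the direct method, the only result we use without proof is the smoothness of solutions to non-degenerate equations, stated in Section \ref{sec:prelim}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} reduces matters to smooth solutions. Steps {\bf b)} and {\bf c)} occupy Sections \ref{sec:cacc} and \ref{sec:lower}. Section \ref{sec:proof} contains step {\bf a)} and the proof of Theorem \ref{teo:main}.

\section{Preliminaries}
\label{sec:prelim}

We write
\[
g_i(t)=\frac1p\,(|t|-\delta_i)_+^p,\qquad G(z)=\sum_{i=1}^N g_i(z_i),\qquad z\in\mathbb{R}^N.
\]
For $0<\varepsilon\le1$, let $\varrho_\varepsilon\ge0$ be a smooth even mollifier on $\mathbb{R}$, supported in $[-\varepsilon,\varepsilon]$. We regularize $G$ by mollifying and adding a small isotropic term (compare \cite{Am}):
\[
G_\varepsilon(z)=\sum_{i=1}^N(g_i\ast\varrho_\varepsilon)(z_i)+\frac{\varepsilon}{p}\,(\varepsilon^2+|z|^2)^\frac p2.
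\]
We have $g_i\le g_i\ast\varrho_\varepsilon$ by Jensen's inequality, and $|g_i'(t)|\le |t|^{p-1}$. Hence, for some $C=C(N,p)$,
\begin{equation}
\label{growth}
G(z)\le |z|^p\le C\,\big(G(z)+\overline\delta^{\,p}\big),\qquad G(z)\le G_\varepsilon(z)\le G(z)+C\,\varepsilon\,(1+|z|^p).
\end{equation}
The function $g_i'$ is locally Lipschitz, with $g_i''(t)=(p-1)\,(|t|-\delta_i)^{p-2}$ for $|t|>\delta_i$ and $g_i''(t)=0$ for $|t|<\delta_i$. Therefore, for all $z,\xi\in\mathbb{R}^N$,
\begin{equation}
\label{upper}
\varepsilon\,(\varepsilon^2+|z|^2)^\frac{p-2}{2}\,|\xi|^2\le\langle D^2G_\varepsilon(z)\,\xi,\xi\rangle\le 2\,(p-1)\,(\varepsilon+|z|)^{p-2}\,|\xi|^2,
\end{equation}
and for every $k=1,\dots,N$
\begin{equation}
\label{lower}
\langle D^2G_\varepsilon(z)\,\xi,\xi\rangle\ge\left(\frac{|z_k|}{2}\right)^{p-2}\xi_k^2,\qquad\mbox{ if }|z_k|\ge 2\,(\overline\delta+\varepsilon).
\end{equation}

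Let $U$ be a local minimizer and $B=B_R\Subset\Omega$. We choose $f_\varepsilon\in C^\infty(\overline B)$ converging to $f$ in $W^{1,h}(B)$ as $\varepsilon\to0$. Since $h>N/2$ and $p'\le2\le N$, we have $W^{1,h}(B)\hookrightarrow L^N(B)\hookrightarrow L^{p'}(B)$, so $f_\varepsilon\to f$ in $L^{p'}(B)$ as well. By the direct method, the problem
\[
\min\left\{\int_B\big[G_\varepsilon(\nabla v)+f_\varepsilon\,v\big]\,dx\ :\ v-U\in W^{1,p}_0(B)\right\}
\]
has a solution $u_\varepsilon$, which weakly solves $\mathrm{div}\,\nabla G_\varepsilon(\nabla u_\varepsilon)=f_\varepsilon$.

We recall a classical fact, see \cite[Chapter 4]{LU} or \cite[Chapters 7, 8 and 10]{Gi}. {\it Let $H\in C^\infty(\mathbb{R}^N)$ be such that the eigenvalues of $D^2H(z)$ lie between two positive constant multiples of $(1+|z|^2)^{(p-2)/2}$, and let $\phi\in C^\infty(\overline B)$. Then every weak solution $u\in W^{1,p}(B)$ of $\mathrm{div}\,\nabla H(\nabla u)=\phi$ belongs to $C^\infty(B)$.} By \eqref{upper}, this applies to $G_\varepsilon$ for each fixed $\varepsilon$. Thus $u_\varepsilon\in C^\infty(B)$, and differentiation gives
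\begin{equation}
\label{diff}
\mathrm{div}\Big(D^2G_\varepsilon(\nabla u_\varepsilon)\,\nabla (u_\varepsilon)_{x_j}\Big)=(f_\varepsilon)_{x_j}\quad\mbox{ in }B,\qquad j=1,\dots,N.
\end{equation}

When $\overline\delta>0$ minimizers need not be unique, and $u_\varepsilon$ need not converge to $U$. We deal with this as in \cite[Section 2]{BBJ}, and include the argument.

\begin{lm}[Passage to the limit]
\label{lm:limit}
There is a sequence $\varepsilon_n\to0$ such that $u_{\varepsilon_n}$ converges weakly in $W^{1,p}(B)$ to a function $\widetilde u$, and
\begin{equation}
\label{transfer}
|U_{x_i}|\le|\widetilde u_{x_i}|+\delta_i\quad\mbox{ a.\,e. in }B,\qquad i=1,\dots,N,
\end{equation}
\begin{equation}
\label{energy}
\limsup_{n\to\infty}\int_B|\nabla u_{\varepsilon_n}|^p\,dx\le C(N,p)\int_B\big(|\nabla U|^p+\overline\delta^{\,p}\big)\,dx.
\end{equation}
\end{lm}

\begin{proof}
Comparing $u_\varepsilon$ with $U$ and using \eqref{growth}, we get
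\[
\int_BG(\nabla u_\varepsilon)\,dx\le\int_BG(\nabla U)\,dx+\int_Bf_\varepsilon\,(U-u_\varepsilon)\,dx+C\,\varepsilon\int_B(1+|\nabla U|^p)\,dx.
\]
By \eqref{growth} and the inequalities of Poincar\'e and Young, $u_\varepsilon$ stays bounded in $W^{1,p}(B)$ as $\varepsilon\to 0$. So a sequence $u_{\varepsilon_n}$ converges weakly to some $\widetilde u\in U+W^{1,p}_0(B)$. By lower semicontinuity,
\begin{equation}
\label{limsup}
\int_BG(\nabla\widetilde u)\,dx\le\limsup_{n\to\infty}\int_BG(\nabla u_{\varepsilon_n})\,dx\le\int_BG(\nabla U)\,dx+\int_Bf\,(U-\widetilde u)\,dx.
\end{equation}
Hence $\mathfrak{F}_\delta(\widetilde u,B)\le\mathfrak{F}_\delta(U,B)$, and both functions minimize $\mathfrak{F}_\delta(\cdot,B)$ in $U+W^{1,p}_0(B)$. Comparison with $(U+\widetilde u)/2$ shows that, for a.\,e. $x$, the convex function $g_i$ is affine between $U_{x_i}(x)$ and $\widetilde u_{x_i}(x)$. These two numbers are thus equal, or both belong to $[-\delta_i,\delta_i]$. This gives \eqref{transfer}, and also $G(\nabla\widetilde u)=G(\nabla U)$ a.\,e. As $U$ and $\widetilde u$ have the same energy, it follows that $\int_Bf\,(U-\widetilde u)\,dx=0$. Now \eqref{energy} follows from \eqref{limsup} and \eqref{growth}.
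\end{proof}

\section{A Caccioppoli-type inequality}
\label{sec:cacc}

In this section and the next, we work with a normalized form of \eqref{diff} on the unit ball $B_1$ centered at the origin. Let $v\in C^2(\overline{B_1})$, let $F=(F_1,\dots,F_N)\in L^h(B_1;\mathbb{R}^N)$, and let $A$ be a continuous field of symmetric nonnegative matrices. We write $|\xi|_A^2=\langle A\,\xi,\xi\rangle$. We assume that
\begin{equation}
\label{H0}
\int_{B_1}\langle A\,\nabla v_{x_j},\nabla\psi\rangle\,dx=-\int_{B_1}F_j\,\psi\,dx,\qquad j=1,\dots,N,
\end{equation}
for all Lipschitz functions $\psi$ with compact support in $B_1$. We also assume that, for one index $k$ and some $\lambda,\Lambda>0$,
\begin{equation}
\label{H1}
\max_{1\le j\le N}|v_{x_j}|\le2\ \mbox{ in }B_1,\qquad v_{x_k}(0)=1,\qquad\|F\|_{L^h(B_1)}\le1,
\end{equation}
and for all $\xi\in\mathbb{R}^N$
\begin{equation}
\label{H2}
|\xi|_A^2\le\Lambda\,|\xi|^2\ \mbox{ in }B_1,\qquad|\xi|_A^2\ge\lambda\,\xi_k^2\ \mbox{ in }\{v_{x_k}>1/2\}.
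\end{equation}
In these two sections, $C$ and $c$ denote positive constants depending only on $N,h,\lambda,\Lambda$.

For $t\ge1/2$ we set
\[
w_t(x)=\big(v_{x_k}(x)-2\,|x|^2-t\big)_+,\qquad E_t=\{x\in B_1\,:\,w_t(x)>0\}.
\]
By \eqref{H1}, the function $w_t$ is Lipschitz, has compact support in $B_1$, and satisfies $0\le w_t\le2$. Moreover $E_t\subset\{v_{x_k}>1/2\}$.

\begin{prop}[Full gradient on level sets]
\label{prop:cacc}
Under the assumptions \eqref{H0}--\eqref{H2}, for every $t\ge1/2$ we have
\begin{equation}
\label{cacc}
\int_{B_1}|\nabla(w_t^2)|^2\,dx\le C\,|E_t|^{1-\frac1h}.
\end{equation}
\end{prop}

\begin{proof}
We write $w=w_t$ and $E=E_t$, and note that $\nabla v_{x_k}=\nabla w+4\,x$ in $E$. We first take $j=k$ and $\psi=w$ in \eqref{H0}. By Young's inequality,
\[
\int_E|\nabla w|_A^2\,dx=-4\int_E\langle A\,x,\nabla w\rangle\,dx-\int_EF_k\,w\,dx\le\frac12\int_E|\nabla w|_A^2\,dx+8\,\Lambda\,|E|+2\int_E|F|\,dx,
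\]
so that
\begin{equation}
\label{first}
\int_E|\nabla w|_A^2\,dx\le C\int_E(1+|F|)\,dx.
\end{equation}
Next, for any $j$, we take $\psi=v_{x_j}\,w^2$ in \eqref{H0}. Since $|v_{x_j}|\le2$ and $w\le2$,
\[
\begin{split}
\int_E|\nabla v_{x_j}|_A^2\,w^2\,dx&=-2\int_Ev_{x_j}\,w\,\langle A\,\nabla v_{x_j},\nabla w\rangle\,dx-\int_EF_j\,v_{x_j}\,w^2\,dx\\
&\le\frac12\int_E|\nabla v_{x_j}|_A^2\,w^2\,dx+8\int_E|\nabla w|_A^2\,dx+8\int_E|F|\,dx.
\end{split}
\]
We absorb the first term on the right and estimate the second by \eqref{first}. On $E$ we have $|\nabla v_{x_j}|_A^2\ge\lambda\,v_{x_jx_k}^2$, by \eqref{H2}. Summing over $j$ and using $v_{x_jx_k}=v_{x_kx_j}$, we obtain
\[
\int_E|\nabla v_{x_k}|^2\,w^2\,dx\le C\int_E(1+|F|)\,dx\le C\,|E|^{1-\frac1h},
\]
where the last step is H\"older's inequality. Since $\nabla(w^2)=2\,w\,(\nabla v_{x_k}-4\,x)$ and $w\le 2$, this yields \eqref{cacc}.
\end{proof}

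\section{A local lower bound for the normalized problem}
\label{sec:lower}

\begin{prop}[Lower bound in average]
\label{prop:lower}
Under the assumptions \eqref{H0}--\eqref{H2}, with $h>N/2$, we have
\[
\int_{B_1}|v_{x_k}|\,dx\ge c.
\]
\end{prop}

\begin{proof}
We use H\"older's inequality, the Sobolev inequality $W^{1,1}_0(B_1)\hookrightarrow L^\frac{N}{N-1}(B_1)$, and then the Cauchy--Schwarz inequality together with \eqref{cacc}:
\[
\int_{B_1}w_t^2\,dx\le|E_t|^\frac1N\,\|w_t^2\|_{L^\frac{N}{N-1}(B_1)}\le C\,|E_t|^\frac1N\int_{E_t}|\nabla(w_t^2)|\,dx\le C\,|E_t|^{1+\frac1N-\frac1{2h}}.
\]
Consequently
\begin{equation}
\label{ode}
\Phi(t):=\int_{B_1}w_t\,dx\le|E_t|^\frac12\left(\int_{B_1}w_t^2\,dx\right)^\frac12\le C\,|E_t|^{1+\gamma},\qquad\gamma=\frac14\left(\frac2N-\frac1h\right).
\end{equation}
The condition $h>N/2$ says exactly that $\gamma>0$.

Since $\Phi(t)=\int_t^\infty|E_s|\,ds$, the function $\Phi$ is Lipschitz and $\Phi'(t)=-|E_t|$ for a.\,e. $t$. It is positive on $[1/2,3/4]$, because $w_t$ is continuous and $w_t(0)=1-t$ there. With $\theta=\gamma/(1+\gamma)$, we thus get from \eqref{ode}
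\[
-\frac{d}{dt}\,\Phi(t)^\theta=\theta\,\frac{|E_t|}{\Phi(t)^\frac1{1+\gamma}}\ge c,\qquad\mbox{ for a.\,e. }t\in[1/2,3/4].
\]
Integration gives $\Phi(1/2)^\theta\ge c/4$. We conclude by observing that $w_{1/2}\le|v_{x_k}|$.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}
\label{sec:proof}

\begin{proof}
We fix $B=B_R\Subset\Omega$ and take $u_{\varepsilon_n}$ and $\widetilde u$ as in Lemma \ref{lm:limit}. We apply to $u_{\varepsilon_n}$ the estimate \eqref{uniform} of Proposition \ref{prop:uniform} below, and let $n\to\infty$. On the left, we use that the $L^\infty$ norm is lower semicontinuous under weak convergence in $L^p$. On the right, we use \eqref{energy} and the convergence of $\nabla f_{\varepsilon_n}$ to $\nabla f$ in $L^h(B)$. This bounds $\|\nabla\widetilde u\|_{L^\infty(B_{R/2})}$ by the right-hand side of \eqref{main}. By \eqref{transfer}, the same bound holds for $\nabla U$, with a larger constant. Since the ball is arbitrary, $U$ is locally Lipschitz.
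\end{proof}

\begin{prop}[Uniform Lipschitz estimate]
\label{prop:uniform}
There is $C=C(N,p,h)$ such that, for every $0<\varepsilon\le1$,
\begin{equation}
\label{uniform}
\|\nabla u_\varepsilon\|_{L^\infty(B_{R/2})}\le C\left(\fint_{B_R}|\nabla u_\varepsilon|^p\,dx\right)^\frac1p+C\,K,
\end{equation}
where
\[
K=\left(R^{2-\frac Nh}\,\|\nabla f_\varepsilon\|_{L^h(B_R)}\right)^\frac1{p-1}+4\,(\overline\delta+\varepsilon).
\]
\end{prop}

\begin{proof}
We write $u=u_\varepsilon$ and suppose that $B_R$ is centered at the origin.

\vskip.2cm\noindent
{\bf Step 1: choice of a ball.} Let
\[
\mathcal{U}(x)=\max_{1\le j\le N}|u_{x_j}(x)|,\qquad d(x)=\frac34\,R-|x|.
\]
The continuous function $d^{N/p}\,\mathcal{U}$ attains its maximum over $\overline{B_{3R/4}}$ at some point $x_0$. We may assume that this maximum is positive, since otherwise \eqref{uniform} is trivial. We set
\[
M=\mathcal{U}(x_0),\qquad r=\big(1-2^{-\frac pN}\big)\,d(x_0).
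\]
Then $0<r\le R$ and $B_r(x_0)\Subset B_{3R/4}$. We have $d\ge2^{-p/N}d(x_0)$ in $B_r(x_0)$, and $d\ge R/4$ in $B_{R/2}$. The maximality of $x_0$ thus gives
\begin{equation}
\label{pick}
\mathcal{U}\le2\,M\ \mbox{ in }B_r(x_0),\qquad\|\nabla u\|_{L^\infty(B_{R/2})}\le C\left(\frac rR\right)^\frac NpM.
\end{equation}
If $M\le K$, the second inequality already implies \eqref{uniform}. From now on we assume $M>K$.

\vskip.2cm\noindent
{\bf Step 2: normalization.} We choose $k$ and $\sigma\in\{-1,1\}$ with $\sigma\,u_{x_k}(x_0)=M$. For $x\in\overline{B_1}$, we define
\[
v(x)=\frac{\sigma\,u(x_0+r\,x)}{r\,M},\qquad A(x)=\frac{D^2G_\varepsilon(\nabla u(x_0+r\,x))}{M^{p-2}},\qquad F(x)=\frac{\sigma\,r^2\,\nabla f_\varepsilon(x_0+r\,x)}{M^{p-1}}.
\]
Then \eqref{diff} becomes \eqref{H0}. The first two conditions in \eqref{H1} follow from \eqref{pick} and the choice of $k$ and $\sigma$. For the third one, we use $r\le R$ and $2-N/h>0$:
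\[
\|F\|_{L^h(B_1)}\le\frac{r^{2-\frac Nh}\,\|\nabla f_\varepsilon\|_{L^h(B_R)}}{M^{p-1}}\le\left(\frac KM\right)^{p-1}\le1.
\]
In $B_r(x_0)$ we have $\varepsilon+|\nabla u|\le(1+2\sqrt N)\,M$. Moreover, $v_{x_k}(x)>1/2$ implies
\[
|u_{x_k}(x_0+r\,x)|>\frac M2>2\,(\overline\delta+\varepsilon).
\]
Thus \eqref{upper} and \eqref{lower} give \eqref{H2}, with $\Lambda=2\,(p-1)\,(1+2\sqrt N)^{p-2}$ and $\lambda=4^{2-p}$.

\vskip.2cm\noindent
{\bf Step 3: conclusion.} By Proposition \ref{prop:lower} and H\"older's inequality, there is $c=c(N,p,h)>0$ such that
\[
c\le\int_{B_1}|v_{x_k}|^p\,dx\le\frac{1}{r^N\,M^p}\int_{B_R}|\nabla u|^p\,dx.
\]
In other words,
\[
\left(\frac rR\right)^\frac NpM\le C\left(\fint_{B_R}|\nabla u|^p\,dx\right)^\frac1p.
\]
Inserting this in \eqref{pick}, we obtain \eqref{uniform}.
\end{proof}

\end{document}
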